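\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lw}{\underline{w}}
\newcommand{\uw}{\overline{w}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Strong competition in periodic media]{Strong competition in periodic media: a short proof of the ``Unity is not strength'' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Girardin and Nadin on the bistable pulsating fronts of a space-periodic competition--diffusion system. As the competition rate tends to infinity, the speeds converge to a continuous function of the parameters, whose sign is given by an explicit criterion. The original proof goes through the regularity of a free boundary and several sliding arguments. We use instead one energy estimate, which does not involve the speed, and one comparison principle, which orders two solutions in the remote past and then transports this order forward in time. No information on the free boundary is required.
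\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When two mutually exclusive species meet along a front, the sign of its speed tells which of them gains ground. In homogeneous media, Girardin and Nadin \cite{GN15} computed this sign in the limit of infinite competition. They found that, all other things being equal, the faster diffuser prevails, and they named this result ``Unity is not strength''. It contrasts with the selection of slow dispersal in bounded heterogeneous habitats \cite{DHMP98}; see the survey \cite{G19}. For the symmetric homogeneous system, a recent preprint of Kenne \cite{Kenne} reaches the same conclusion in the whole bistable range.

Our subject is the space-periodic system
\[
\begin{cases}
\partial_{t}u_{1}=\partial_{xx}u_{1}+u_{1}f_{1}(u_{1},x)-ku_{1}u_{2},\\
\partial_{t}u_{2}=d\,\partial_{xx}u_{2}+u_{2}f_{2}(u_{2},x)-\alpha ku_{1}u_{2}.
\end{cases}
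\tag{$\mathcal{P}_{k}$}
\]
Girardin \cite{G17} constructed pulsating fronts for large $k$ under a smallness condition on the period. Assuming only that such fronts exist, Girardin and Nadin \cite{GN} then proved that their speeds converge as $k\to+\infty$, and characterized the sign of the limit. We know of no other proof of this theorem.

Most of the work in \cite{GN} goes into the uniqueness of the limiting speed. The limits of the fronts solve a scalar two-phase problem, and the sliding method calls for Hopf's lemma at contact points lying on the free boundary. One is thus led to study the shape of this boundary, the traces of the gradient on it and the continuity of the gradient across it. Two separate sliding arguments then deal with moving and standing limits.

All this can be avoided. Two fronts with different speeds are far apart in the remote past, and the faster one is then behind. At such times, the expected order between them can only fail at points where both are in the same phase, and there the logistic structure forbids it. So the fronts are ordered in the past. The weak comparison principle, which does not see the free boundary, keeps them ordered forever, and the faster one can never overtake the other. This argument allows one of the speeds to be zero. It also shows that the limiting speed is finite and yields its sign. A second simplification comes from writing the energy estimate in the variables $(t,x)$, where it is independent of the speed.

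Several ingredients are borrowed. The elimination of $k$ by a linear combination of the equations, and the resulting two-phase problem, go back to Dancer, Hilhorst, Mimura and Peletier \cite{DHMP99}. The two normalizations of the fronts, the use of the time derivative as a multiplier and the matching of half-line solutions come from \cite{GN}, where the last idea builds on Du and Lin \cite{DL}. Comparing positive solutions of a logistic equation through their ratio is classical \cite{BHR}, and so is the $L^{1}$ argument based on Kato's inequality \cite{Kato,Vazquez}. A comparison principle with data at $t=-\infty$ was proved for a smooth bistable equation by Berestycki, Bouhours and Chapuisat \cite[Lemma 3.2]{BBC}. For smooth bistable equations in periodic media, the uniqueness of the speed and the integral formula for its sign are in Ding, Hamel and Zhao \cite{DHZ}; see also \cite{BH}. Our contribution is the way these ideas are combined in Propositions \ref{prop:comparison} and \ref{prop:overtake}.

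Section \ref{sec:prelim} sets up the problem and states the theorem. Section \ref{sec:limit} proves the convergence of the speeds and the continuity of their limit. Section \ref{sec:sign} determines its sign.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{Framework}

\subsubsection{Conventions}
The period $L>0$ is fixed, ``periodic'' means $L$-periodic, and $C=(0,L)$. We write $z^{\pm}=\max(\pm z,0)$. As in \cite{GN}, $f[u]$ stands for the function $f(u,x)$ evaluated along $u=u(t,x)$ or $u=u(x)$.

\subsubsection{The reaction terms}
A function $f:[0,+\infty)\times\R\to\R$, periodic in its second variable, is called \emph{admissible} if:
\begin{itemize}
\item[$(\mathcal{H}_{1})$] $f$ is locally Lipschitz-continuous;
\item[$(\mathcal{H}_{2})$] $f(0,x)>0$ for all $x$;
\item[$(\mathcal{H}_{3})$] $f$ is strictly decreasing in its first variable, and $f(a,\cdot)\equiv0$ for some constant $a>0$.
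\end{itemize}
Let $\mathfrak{A}$ be the set of parameters $P=(d,\alpha,f_{1},f_{2})$ with $d,\alpha>0$ and $f_{1},f_{2}$ admissible. We give it the metrizable topology in which $d$ and $\alpha$ converge and $f_{1}$ and $f_{2}$ converge locally uniformly. The zero of $f_{i}$ is denoted by $a_{i}$. By $(\mathcal{H}_{3})$, it depends continuously on $P$.

\subsubsection{Pulsating fronts}
A \emph{pulsating front with speed} $c\in\R$ is a classical solution of $(\mathcal{P}_{k})$ in $\R^{2}$ of the form $u_{i}(t,x)=\varphi_{i}(x-ct,x)$, where:
\begin{itemize}
\item $\varphi_{1},\varphi_{2}\in\mathcal{C}^{2}(\R^{2})$ are periodic in their second variable;
\item $\varphi_{1}$ is non-increasing and $\varphi_{2}$ is non-decreasing in the first variable $\xi$;
\item $(\varphi_{1},\varphi_{2})$ tends to $(a_{1},0)$ as $\xi\to-\infty$ and to $(0,a_{2})$ as $\xi\to+\infty$, uniformly in $x$.
\end{itemize}
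In particular $0\le u_{i}\le a_{i}$. The existence hypothesis on a parameter $P$ reads as follows.
\begin{itemize}
\item[$(\mathcal{H}_{exis})$] There is $k^{\star}>0$ such that $(\mathcal{P}_{k})$ has a pulsating front for every $k>k^{\star}$.
\end{itemize}
We then denote by $c_{k}=c_{k}(P)$ the speed of any one of these fronts.

\subsubsection{The thresholds}
For $y\in\R$, let $z_{1,y}$ and $z_{2,y}$ be the solutions of
\begin{align*}
-z''&=zf_{1}[z]\quad\text{and}\quad 0<z\le a_{1}\quad\text{in }(-\infty,y), & z(y)&=0,\\
-d\,z''&=zf_{2}[z]\quad\text{and}\quad 0<z\le a_{2}\quad\text{in }(y,+\infty), & z(y)&=0,
\end{align*}
respectively. Lemma \ref{lem:half} below shows that they exist and are unique, and that
\[
\theta_{1}(y)=-z_{1,y}'(y),\qquad\theta_{2}(y)=z_{2,y}'(y),\qquad A_{d}(y)=\frac{d\,\theta_{2}(y)}{\theta_{1}(y)}
\]
are positive, continuous and periodic functions of $y$. For an admissible $f$ with zero $a$, put
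\[
\underline{E}(f)=2\int_{0}^{a}s\min_{x}f(s,x)\dd s,\qquad\overline{E}(f)=2\int_{0}^{a}s\max_{x}f(s,x)\dd s,
\]
and define
\begin{equation}\label{eq:formulas}
\mathcal{R}^{0}=\left[\frac{(\min A_{d})^{2}}{d},\frac{(\max A_{d})^{2}}{d}\right],\qquad
\underline{r}=\frac{\underline{E}(f_{2})}{\max\theta_{1}^{2}},\qquad
\overline{r}=\frac{\overline{E}(f_{2})}{\min\theta_{1}^{2}}.
\end{equation}
The interval $\mathcal{R}^{0}$ depends only on $(d,f_{1},f_{2})$, and $\underline{r}$ and $\overline{r}$ depend only on $(f_{1},f_{2})$.

These are the objects defined in \cite{GN}. There, the numerators of $\underline{r}$ and $\overline{r}$ are written as the squared initial slopes of the half-line solutions associated with $\min_{x}f_{2}$ and $\max_{x}f_{2}$. By \eqref{eq:slope} below, these equal $\underline{E}(f_{2})$ and $\overline{E}(f_{2})$.

\subsection{The ``Unity is not strength'' theorem}

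\begin{thm}[Girardin--Nadin \cite{GN}]\label{thm:main}
Let $\mathfrak{P}\subset\mathfrak{A}$ be a set of parameters satisfying $(\mathcal{H}_{exis})$. As $k\to+\infty$, $c_{k}$ converges pointwise in $\mathfrak{P}$ to a continuous function $c_{\infty}:\mathfrak{P}\to\R$. The convergence is uniform on every subset of $\mathfrak{P}$ which is relatively compact in $\mathfrak{A}$ and on which $k^{\star}$ is bounded. In particular, it is locally uniform if $k^{\star}$ is locally bounded.

For every parameter in $\mathfrak{P}$, one has $0<\underline{r}\le\overline{r}$, the set $\mathcal{R}^{0}$ is a non-empty closed subinterval of $[\underline{r},\overline{r}]$, and:
\begin{enumerate}
\item $c_{\infty}>0$ if and only if $\alpha^{2}/d>\max\mathcal{R}^{0}$;
\item $c_{\infty}<0$ if and only if $\alpha^{2}/d<\min\mathcal{R}^{0}$;
\item if $f_{i}(u,x)=\mu_{i}(x)(1-u)$ for $i\in\{1,2\}$, then:
\begin{enumerate}
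\item either $c_{\infty}=0$, or $c_{\infty}$ has the sign of $\alpha^{2}-d\,\|\mu_{2}\|_{L^{1}(C)}/\|\mu_{1}\|_{L^{1}(C)}$;
\item $\min\mu_{2}/\max\mu_{1}\le\underline{r}\le\overline{r}\le\max\mu_{2}/\min\mu_{1}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem*}
In \cite{GN}, the $f_{i}$ are of class $\mathcal{C}^{1}$, the set $\mathfrak{P}$ is open and connected, and continuity is established for the $\mathcal{C}^{1}$ topology. None of these restrictions is needed here.

As usual for a statement obtained by extracting subsequences, ``locally uniform'' means uniform on compact subsets. The theorem gives a little more. Suppose that $\partial_{u}f_{i}<0$ in $[0,a_{i}]\times\R$ at some parameter, as in the logistic case. The values of $f_{i}$ for $u>a_{i}$ play no role and may be replaced by $a_{i}-u$. After this change, a small $\mathcal{C}^{1}$-neighborhood of the parameter is relatively compact in $\mathfrak{A}$ by Ascoli's theorem. If $k^{\star}$ is bounded there, the convergence is therefore uniform on this whole neighborhood.
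\end{rem*}

The proof goes as follows. An energy estimate lets us pass to the limit in $\alpha u_{1}-du_{2}$, with parameters that may vary with $k$. We normalize the fronts in two ways, so as to control the limit either on its right or on its left. The comparison principle then shows that only one limiting speed is possible, which gives convergence, continuity and uniformity together. Comparison with two half-line solutions glued at a point gives (1) and (2), and the energy estimate gives (3a).

\subsection{Further preliminaries}

\subsubsection{Standard tools}
No result of \cite{GN} is used. Besides the chain rule in $H^{1}$ and the method of sub- and super-solutions for second order ordinary differential equations, we rely on two classical facts \cite[Chapters II--IV]{LSU}.
\begin{itemize}
\item \emph{Interior regularity.} Let $D>0$ and let $z$ be a bounded distributional solution of $\partial_{t}z-D\partial_{xx}z=g$, with $g$ bounded. Then $z$ and $\partial_{x}z$ satisfy interior H\"older estimates in terms of $D$, $\|z\|_{\infty}$ and $\|g\|_{\infty}$. If $g$ is locally H\"older-continuous, then $z$ is a classical solution.
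\item \emph{Embedding.} On a unit square of the $(t,x)$-plane, the $L^{2}$ norms of $z$, $\partial_{t}z$ and $\partial_{xx}z$ control the $H^{1}$ norm and a H\"older norm of $z$.
\end{itemize}

\subsubsection{The logistic equation on a half-line}
The next lemma is applied to $f=f_{2}/d$ and, after reflection, to $f(s,x)=f_{1}(s,-x)$.

\begin{lem}\label{lem:half}
Let $f$ be admissible with zero $a$, and let $y\in\R$. There is a unique $z\in\mathcal{C}^{2}([y,+\infty))$ such that $z(y)=0$ and, in $(y,+\infty)$, $-z''=zf[z]$ and $0<z\le a$. It tends to $a$ at $+\infty$. Its initial slope $z'(y)$ is a positive, continuous and periodic function of $y$, and
\begin{equation}\label{eq:slope}
\underline{E}(f)\le z'(y)^{2}\le\overline{E}(f).
\end{equation}
Moreover, let $e\in\mathcal{C}^{2}([y,+\infty))$ satisfy $e(y)=0$, $e\le a$, and $-e''=ef[e]$ wherever $e>0$. Then $e'(y)\le z'(y)$.
\end{lem}

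\begin{proof}
Let $0<\omega^{2}<\min f(0,\cdot)$. For small $\varepsilon>0$, the first arch of $\varepsilon\sin(\omega(x-y))$, extended by $0$, is a sub-solution below the super-solution $a$. Hence there is a non-zero solution $z$ with $z(y)=0$ and $0\le z\le a$.

Any such solution is concave. Being non-negative on a half-line, it is non-decreasing, and positive in $(y,+\infty)$. Its limit is $a$, since otherwise $z''$ would stay below a negative constant near $+\infty$, and $z'\to0$. Multiplying the equation by $z'\ge0$ gives
\[
z'(y)^{2}=2\int_{y}^{+\infty}zf[z]\,z'\dd x,
\]
whence \eqref{eq:slope}.

Let $e$ be as in the statement and suppose that $q=e'(y)/z'(y)>1$. On the maximal interval $(y,y')$ where $e>z$,
\[
(e'z-ez')'=ez\,(f[z]-f[e])\ge0.
\]
As $e'z-ez'$ vanishes at $y$, the ratio $e/z$ is non-decreasing, so $e\ge qz$ on this interval. Thus $y'=+\infty$ and $e$ eventually exceeds $a$, which is absurd.

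In particular, any two solutions have the same initial slope, and so they coincide. Periodicity follows from uniqueness. Finally, if $y_{n}\to y$, the corresponding solutions, translated so as to start at $y$, are bounded in $\mathcal{C}^{2}$. Their limit points in $\mathcal{C}_{loc}^{1}$ are solutions with values in $[0,a]$, non-zero by \eqref{eq:slope}, hence equal to $z$. This proves continuity.
\end{proof}

\section{The strong competition limit}\label{sec:limit}

Throughout, we use the notations
\[
b_{1}=\alpha a_{1},\qquad b_{2}=da_{2},\qquad\delta=\tfrac{1}{2}\min(b_{1},b_{2}),\qquad\kappa=\min(d,1/d),\qquad Q=\R\times C,
\]
\[
h_{1}(s,x)=f_{1}(s/\alpha,x),\qquad h_{2}(s,x)=d^{-1}f_{2}(s/d,x),
\]
\[
\beta(z)=z^{+}-d^{-1}z^{-},\qquad\eta(z,x)=z^{+}h_{1}(z^{+},x)-z^{-}h_{2}(z^{-},x).
\]
The function $h_{i}$ is admissible with zero $b_{i}$. The limiting equation will be
\[
\partial_{t}\beta(w)-\partial_{xx}w=\eta[w].\tag{$\mathcal{S}$}
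\]

\subsection{Compactness and segregation}

Given a pulsating front with speed $c$, set
\[
v=\alpha u_{1}-du_{2},\qquad\tilde{v}=\alpha u_{1}-u_{2},\qquad\rho=\alpha u_{1}f_{1}[u_{1}]-u_{2}f_{2}[u_{2}].
\]
Then $-b_{2}\le v\le b_{1}$ and
\begin{equation}\label{eq:v}
\partial_{t}\tilde{v}-\partial_{xx}v=\rho.
\end{equation}
The monotonicity and periodicity of the profiles give
\begin{equation}\label{eq:order}
v(t+s,x+jL)\le v(t,x)\qquad\text{for all }s\in\R\text{ and }j\in\mathbb{Z}\text{ such that }jL\ge cs,
\end{equation}
with equality if $jL=cs$. Since $\partial_{t}u_{1}$ and $-\partial_{t}u_{2}$ have the same sign, so do $\partial_{t}v$ and $\partial_{t}\tilde{v}$, and
\begin{equation}\label{eq:dt}
\kappa|\partial_{t}v|\le|\partial_{t}\tilde{v}|\le\kappa^{-1}|\partial_{t}v|.
\end{equation}

\begin{lem}\label{lem:energy}
If $c\ne0$, then $\int_{Q}|\partial_{t}v|=L(b_{1}+b_{2})$ and
\begin{equation}\label{eq:energy}
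\kappa\int_{Q}|\partial_{t}v|^{2}\le\int_{Q}\rho\,\partial_{t}v.
\end{equation}
\end{lem}

\begin{proof}
For each $x$, the function $v(\cdot,x)$ is monotonic and connects $-b_{2}$ and $b_{1}$, whence the first claim. Next,
\[
\int_{-T}^{T}\int_{C}\partial_{xx}v\,\partial_{t}v=\int_{-T}^{T}\big[\partial_{x}v\,\partial_{t}v\big]_{x=0}^{x=L}\dd t-\frac{1}{2}\left[\int_{C}|\partial_{x}v|^{2}\dd x\right]_{t=-T}^{t=T}.
\]
By interior regularity for this fixed front, $\partial_{x}v$ is bounded and uniformly continuous. As $t\to\pm\infty$, $v(t,\cdot)$ tends locally uniformly to constants, so $\partial_{x}v(t,\cdot)\to0$ uniformly in $\overline{C}$. Hence the last term tends to $0$ as $T\to+\infty$. So does the first term on the right, because $\partial_{x}v\,\partial_{t}v$ is integrable in time and $v(t+L/c,x+L)=v(t,x)$. It remains to multiply \eqref{eq:v} by $\partial_{t}v$, integrate, and use \eqref{eq:dt}.
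\end{proof}

\begin{defn}
An \emph{approximating sequence} for $P\in\mathfrak{A}$ is a sequence of pulsating fronts, with speeds $c^{(n)}$, of systems $(\mathcal{P}_{k_{n}})$ with parameters $P_{n}$, where $k_{n}\to+\infty$ and $P_{n}\to P$ in $\mathfrak{A}$. An element of $[-\infty,+\infty]$ is an \emph{attainable speed} for $P$ if it is the limit of $c^{(n)}$ along some approximating sequence.
\end{defn}

The functions $v_{n},\tilde{v}_{n},\rho_{n}$ below are those of the $n$-th front, whereas $\beta,\eta,b_{i},\delta$ always refer to the limit $P$.

\begin{prop}\label{prop:compact}
Along an approximating sequence:
\begin{enumerate}
\item $\partial_{t}v_{n}$ is bounded in $L^{2}(\R\times I)$, uniformly over intervals $I$ of length $1$;
\item $(v_{n})$ is bounded in $H_{loc}^{1}(\R^{2})$ and uniformly equicontinuous in $\R^{2}$;
\item $\tilde{v}_{n}-\beta(v_{n})$ and $\rho_{n}-\eta[v_{n}]$ tend to $0$ uniformly in $\R^{2}$.
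\end{enumerate}
Consequently, a subsequence of $(v_{n})$ converges locally uniformly, and weakly in $H_{loc}^{1}$, to a uniformly continuous distributional solution of $(\mathcal{S})$ with values in $[-b_{2},b_{1}]$.
\end{prop}

\begin{proof}
The functions $\rho_{n}$ are uniformly bounded. If $c^{(n)}=0$, then $\partial_{t}v_{n}=0$. Otherwise, Lemma \ref{lem:energy} bounds $\partial_{t}v_{n}$ in $L^{2}(Q)$, and the norm is the same on each strip $\R\times(jL+C)$ by the equality case of \eqref{eq:order}. This proves (1). By \eqref{eq:v} and \eqref{eq:dt}, $\partial_{xx}v_{n}$ is then bounded in $L^{2}$, uniformly over unit squares, and the embedding gives (2).

For (3), we drop the index $n$ and set $m=\min(\alpha u_{1},du_{2})$. Since $\alpha u_{1}=v^{+}+m$ and $du_{2}=v^{-}+m$, it suffices to prove that $m\to0$ uniformly.

Let $\varepsilon>0$. By (2), there is $r>0$, independent of $n$, such that $v$ oscillates by at most $\varepsilon$ on every cylinder $B=[t_{0}-r^{2},t_{0}]\times[x_{0}-r,x_{0}+r]$. Suppose that $m(t_{0},x_{0})\ge2\varepsilon$ and $v(t_{0},x_{0})\le0$. Then $du_{2}\ge\alpha u_{1}-\varepsilon$ in $B$. The function
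\[
u_{1}-a_{1}r^{-2}\big(t_{0}-t+(x-x_{0})^{2}\big)
\]
is non-positive on the parabolic boundary of $B$ and at least $2\varepsilon/\alpha$ at $(t_{0},x_{0})$. At a point where it is maximal in $B$, we thus have
\[
\alpha u_{1}\ge2\varepsilon,\qquad du_{2}\ge\varepsilon,\qquad\partial_{t}u_{1}-\partial_{xx}u_{1}\ge-3a_{1}r^{-2}.
\]
The first equation of $(\mathcal{P}_{k})$ gives
\[
\frac{2k\varepsilon^{2}}{\alpha d}\le a_{1}\max f_{1}(0,\cdot)+3a_{1}r^{-2},
\]
which fails for large $n$. If $v(t_{0},x_{0})>0$, we argue in the same way with $u_{2}$ and the second equation. Hence $m<2\varepsilon$ in $\R^{2}$ for large $n$.

The last assertion follows from Ascoli's theorem and \eqref{eq:v}.
\end{proof}

\subsection{A comparison principle for entire solutions}

Let $J$ be $\R$ or a closed half-line. By a \emph{sub-solution} in $\R\times J$ we mean a continuous function $w\in H_{loc}^{1}(\R\times J)$, with values in $[-b_{2},b_{1}]$, such that
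\[
\partial_{t}\beta(w)-\partial_{xx}w\le\eta[w]
\]
in the sense of distributions, with equality in the open set $\{w\ne0\}$. \emph{Super-solutions} are defined with the reverse inequality, and a \emph{solution} is both. The constants $b_{1}$ and $-b_{2}$ are solutions. By interior regularity, sub- and super-solutions satisfy in the classical sense
\begin{equation}\label{eq:phases}
\begin{aligned}
\partial_{t}w-\partial_{xx}w&=wh_{1}[w] &&\text{in }\{w>0\},\\
d^{-1}\partial_{t}w^{-}-\partial_{xx}w^{-}&=w^{-}h_{2}[w^{-}] &&\text{in }\{w<0\}.
\end{aligned}
\end{equation}

The values of the two coefficients in front of $\partial_{t}$ will never matter. Therefore each argument about $(\mathcal{S})$ has a \emph{mirror image} under $w(t,x)\mapsto-w(t,-x)$. This map exchanges the two phases, left and right, and sub- and super-solutions, and it changes the signs of the speeds.

\begin{prop}\label{prop:comparison}
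Let $\lw$ be a sub-solution and $\uw$ a super-solution in $\R\times J$, with $\lw\le\uw$ on $\R\times\partial J$. Assume that there are $T\in\R$ and $\varepsilon>0$ such that, at each point of $(-\infty,T]\times J$,
\[
\lw\le-\varepsilon\qquad\text{or}\qquad\uw\ge\varepsilon.
\]
Then $\lw\le\uw$ in $\R\times J$.
\end{prop}

\begin{proof}
\textbf{Step 1: the order holds up to time $T$.}

At a point where $t\le T$ and $\lw>\uw$, the assumption forces $\lw$ and $\uw$ to be both positive or both negative. The two cases being mirror images, it is enough to show that
\[
U=\{(t,x)\in(-\infty,T]\times J\ |\ \lw(t,x)>\uw(t,x)>0\}
\]
is empty. This set is relatively open in $(-\infty,T]\times\R$. We have $\uw\ge\varepsilon$ in $\overline{U}$, and $\lw=\uw$ in $\overline{U}\setminus U$.

If $U\ne\emptyset$, let $\lambda=\sup_{U}\lw/\uw\in(1,+\infty)$ and $\Phi=\lw-\lambda\uw$. Then $\sup_{U}\Phi=0$, while $\Phi\le-(\lambda-1)\varepsilon$ in $\overline{U}\setminus U$. For $\nu>0$, the function $\Phi-\nu(T-t+x^{2})$ attains its maximum over $\overline{U}$ at some point $(t_{\nu},x_{\nu})$, and $\Phi(t_{\nu},x_{\nu})\to0$ as $\nu\to0$. For small $\nu$ this point therefore lies in $U$, and there, by \eqref{eq:phases},
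\[
-3\nu\le\partial_{t}\Phi-\partial_{xx}\Phi=\lw\,h_{1}[\lw]-\lambda\uw\,h_{1}[\uw].
\]
Along a sequence $\nu\to0$, $x_{\nu}$ converges modulo $L$ to some $x$, $\uw(t_{\nu},x_{\nu})$ converges to some $s\ge\varepsilon$, and $\lw(t_{\nu},x_{\nu})\to\lambda s$. We obtain
\[
0\le\lambda s\,\big(h_{1}(\lambda s,x)-h_{1}(s,x)\big),
\]
which contradicts $(\mathcal{H}_{3})$.

\textbf{Step 2: the order persists.}

Let $g=\lw-\uw$ and $G=\beta(\lw)-\beta(\uw)$. These functions are in $H_{loc}^{1}$, they have the same sign, and $\kappa|g|\le|G|$. If $K$ is a Lipschitz constant of $\eta$ in $[-b_{2},b_{1}]\times\R$, then $\partial_{t}G-\partial_{xx}g\le K|g|$.

Let $\zeta\in\mathcal{C}_{c}^{\infty}(\R^{2})$ be non-negative. We test this inequality with $\zeta\min(g^{+}/\nu,1)$, which vanishes on $\R\times\partial J$. We discard the non-negative term containing $|\partial_{x}g|^{2}$ and let $\nu\to0$. This yields Kato's inequality
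\[
\int_{\R\times J}\big(\partial_{t}(G^{+})\,\zeta+\partial_{x}(g^{+})\,\partial_{x}\zeta\big)\le K\int_{\R\times J}g^{+}\zeta.
\]
As $g^{+}=0$ on $\R\times\partial J$, all derivatives can be moved onto $\zeta$. Since $g$ and $G$ are bounded, a cut-off argument then allows $\zeta=\chi(t)\gamma(x)$, with $0\le\chi\in\mathcal{C}_{c}^{\infty}(\R)$ and $\gamma=1/\cosh$. Because $\gamma''\le\gamma$, the continuous function $N(t)=\int_{J}G^{+}(t,x)\gamma(x)\dd x$ satisfies
\[
N'\le(K+1)\kappa^{-1}N
\]
in the sense of distributions. By Step 1, $N=0$ in $(-\infty,T]$. Hence $N\equiv0$.
\end{proof}

\subsection{The two limits of a sequence of fronts}

\begin{lem}\label{lem:limits}
Every attainable speed $c$ is finite. Moreover, $(\mathcal{S})$ has two uniformly continuous solutions $w_{r}$ and $w_{\ell}$ in $\R^{2}$ such that:
\begin{enumerate}
\item $w_{r}\le-\delta$ in $\{x\ge ct+2L\}$, and $w_{r}(0,\cdot)$ takes the value $-\delta$;
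\item $w_{\ell}\ge\delta$ in $\{x\le ct-2L\}$, and $w_{\ell}(0,\cdot)$ takes the value $\delta$;
\item both satisfy \eqref{eq:order} whenever $jL>cs$, and their time derivatives are in $L^{2}(\R\times I)$ for every bounded interval $I$;
\item if $c\ne0$, both are invariant under $(t,x)\mapsto(t+L/c,x+L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an approximating sequence with $c^{(n)}\to c$. For large $n$, $v_{n}(0,\cdot)$ is above $\delta$ near $-\infty$ and below $-\delta$ near $+\infty$. Translate each front in space by a multiple of $L$, so that the largest root of $v_{n}(0,x)=-\delta$ lies in $[0,L]$. If $x\ge c^{(n)}t+2L$ and $j$ is the smallest integer with $jL\ge c^{(n)}t$, then $x-jL\ge L$, and \eqref{eq:order} gives
\[
v_{n}(t,x)\le v_{n}(0,x-jL)\le-\delta.
\]
Let $w_{r}$ be a limit point given by Proposition \ref{prop:compact}. It takes the value $-\delta$ in $\{0\}\times[0,L]$. We construct $w_{\ell}$ in the same way, placing the smallest root of $v_{n}(0,x)=\delta$ in $[-L,0]$.

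If $c=+\infty$, then $w_{r}\le-\delta$ for all $t<0$. Proposition \ref{prop:comparison} with $\uw=-b_{2}$ then gives $w_{r}\equiv-b_{2}$, which is false. The mirror argument excludes $c=-\infty$. All the stated properties now pass to the limit.
\end{proof}

\subsection{Uniqueness of the limiting speed}

\begin{prop}\label{prop:overtake}
Let $c>0$ be an attainable speed. Then $w_{r}$ is not stationary. Furthermore, let $\uw$ be a super-solution in $\R^{2}$ such that $\uw\ge\delta$ in $\{x\le c't-R\}$, for some $c'<c$ and $R\in\R$. Then $\uw\equiv b_{1}$.
\end{prop}

\begin{proof}
Let $p(x)=\sup_{t\in\R}w_{r}(t,x)$. This function is lower semi-continuous, and it is periodic by Lemma \ref{lem:limits} (4).

\textbf{Step 1: the positive phase reaches every point.}

Suppose that $p(y)\le0$ for some $y$. We apply Proposition \ref{prop:comparison} in $J=[y,+\infty)$ to $w_{r}$ and to the stationary solution $-dz_{2,y}$. They are ordered at $x=y$, and $w_{r}\le-\delta$ in $J$ when $ct+2L\le y$. Hence $p\le-dz_{2,y}$ in $J$. The right-hand side tends to $-b_{2}$ and $p$ is periodic, so $p\equiv-b_{2}$. But $w_{r}$ takes the value $-\delta>-b_{2}$.

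Therefore $p$ is positive, and $\min p>0$. Since $w_{r}$ takes negative values, it is not stationary.

\textbf{Step 2: $w_{r}$ cannot overtake $\uw$.}

Fix $s\in\R$. Since $c'<c$, we have $c(t+s)+2L\le c't-R$ for all $t$ close enough to $-\infty$. At such times, every $x$ satisfies $w_{r}(t+s,x)\le-\delta$ or $\uw(t,x)\ge\delta$. Proposition \ref{prop:comparison} gives $w_{r}(t+s,x)\le\uw(t,x)$ in $\R^{2}$. As $s$ is arbitrary, $\uw\ge\min p>0$ everywhere. A last application of Proposition \ref{prop:comparison}, with $\lw=b_{1}$, shows that $\uw\equiv b_{1}$.
\end{proof}

\begin{rem*}
Step 1 cannot be skipped. Equations of the form $(\mathcal{S})$ may have stable sign-changing periodic steady states \cite{GZ}, and a limit of fronts could \emph{a priori} stop at such a state. For null speeds we do not exclude this behavior, and we will not need to.
\end{rem*}

\begin{cor}\label{cor:unique}
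Each $P\in\mathfrak{A}$ has at most one attainable speed.
\end{cor}

\begin{proof}
If $c'<c$ are both attainable, then $c>0$ or $c'<0$. These cases are mirror images, so assume that $c>0$. Proposition \ref{prop:overtake} applies with $\uw$ equal to the solution $w_{\ell}$ associated with $c'$. Yet this solution takes the value $\delta<b_{1}$.
\end{proof}

\subsection{Convergence and continuity with respect to the parameters}

\begin{proof}[Proof of the first paragraph of Theorem \ref{thm:main}]
By Corollary \ref{cor:unique} and the compactness of $[-\infty,+\infty]$, the speeds of all approximating sequences for a given $P\in\mathfrak{A}$ converge to one and the same number. This number is finite by Lemma \ref{lem:limits}. Taking $P_{n}=P\in\mathfrak{P}$ proves that $c_{k}(P)$ has a finite limit $c_{\infty}(P)$.

Now let $P_{n}\in\mathfrak{P}$ converge to $P\in\mathfrak{A}$. Choose $k_{n}'\ge n$ such that
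\[
|c_{k_{n}'}(P_{n})-c_{\infty}(P_{n})|\le1/n.
\]
The corresponding fronts form an approximating sequence, so $c_{\infty}(P_{n})$ tends to the attainable speed of $P$. When $P\in\mathfrak{P}$, this is the continuity of $c_{\infty}$.

For any $k_{n}\to+\infty$ with $k_{n}>k^{\star}(P_{n})$, the speeds $c_{k_{n}}(P_{n})$ have the same limit, so that $c_{k_{n}}(P_{n})-c_{\infty}(P_{n})\to0$. By contradiction and extraction of a convergent sequence of parameters, the uniform convergence follows.
\end{proof}

\section{Sign of the limiting speed}\label{sec:sign}

From now on $P\in\mathfrak{P}$ is fixed. The solutions $w_{r}$ and $w_{\ell}$ are those of Lemma \ref{lem:limits} for $c=c_{\infty}$, constructed with $P_{n}=P$.

\subsection{Necessary and sufficient conditions for each sign}

\begin{prop}\label{prop:sign}
The following implications hold.
\begin{enumerate}
\item If $\alpha\le\max A_{d}$, then $c_{\infty}\le0$. If $\alpha\ge\min A_{d}$, then $c_{\infty}\ge0$.
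\item If $c_{\infty}=0$, then $\min A_{d}\le\alpha\le\max A_{d}$.
\end{enumerate}
\end{prop}

\begin{proof}
In each item the two conclusions are mirror images, and we prove one of them.

(1) Choose $y$ such that $\alpha\le A_{d}(y)$, and set
\[
e_{y}=\alpha z_{1,y}\quad\text{in }(-\infty,y],\qquad e_{y}=-dz_{2,y}\quad\text{in }[y,+\infty).
\]
The distribution $-e_{y}''-\eta[e_{y}]$ is the Dirac mass at $y$ multiplied by $d\theta_{2}(y)-\alpha\theta_{1}(y)\ge0$. Thus $e_{y}$ is a stationary super-solution. It exceeds $\delta$ near $-\infty$ and is not identically $b_{1}$. Proposition \ref{prop:overtake} with $c'=0$ excludes $c_{\infty}>0$.

(2) Let $x_{*}$ satisfy $w_{\ell}(0,x_{*})=\delta$. Since $c_{\infty}=0$, Lemma \ref{lem:limits} gives, for all $t$,
\[
w_{\ell}(t,x_{*}+L)\le\delta\qquad\text{and}\qquad w_{\ell}(t,\cdot)\ge\delta\quad\text{in }(-\infty,-2L].
\]
The translates $w_{\ell}(\cdot+n,\cdot)$ are equicontinuous, and their time derivatives tend to $0$ in $L_{loc}^{2}$ as $n\to+\infty$. A subsequence therefore converges to a function $e=e(x)$ with values in $[-b_{2},b_{1}]$. It satisfies the same two inequalities and solves $-e''=\eta[e]$, so it is of class $\mathcal{C}^{2}$.

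If $e$ were positive, it would be concave and bounded in $\R$, hence constant, hence equal to $b_{1}$. This contradicts $e(x_{*}+L)\le\delta$. So $e$ has a smallest zero $y$. By the uniqueness in Lemma \ref{lem:half}, $e=\alpha z_{1,y}$ in $(-\infty,y]$. The last part of that lemma, applied to $-e/d$ in $[y,+\infty)$, gives
\[
\alpha\theta_{1}(y)=-e'(y)\le d\theta_{2}(y).
\]
Hence $\alpha\le A_{d}(y)\le\max A_{d}$.
\end{proof}

\begin{proof}[Proof of (1) and (2) in Theorem \ref{thm:main}]
If $c_{\infty}>0$, then $\alpha>\max A_{d}$ by Proposition \ref{prop:sign} (1). Conversely, if $\alpha>\max A_{d}$, then $c_{\infty}\ge0$ and $c_{\infty}\ne0$ by the two items of that proposition. In the same way, $c_{\infty}<0$ if and only if $\alpha<\min A_{d}$. By \eqref{eq:formulas}, these are the stated conditions.
\end{proof}

\subsection{An integral formula for the sign}

\begin{prop}\label{prop:integral}
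If $c_{\infty}\ne0$, then $c_{\infty}$ has the strict sign of
\[
\mathcal{I}=\int_{C}\int_{-b_{2}}^{b_{1}}\eta(s,x)\dd s\dd x=\int_{C}\left(\alpha^{2}\int_{0}^{a_{1}}sf_{1}(s,x)\dd s-d\int_{0}^{a_{2}}sf_{2}(s,x)\dd s\right)\mathrm{d}x.
\]
\end{prop}

\begin{proof}
Assume that $c_{\infty}>0$, and consider the sequence $(v_{n})$ converging to $w_{r}$. For large $n$, $v_{n}(\cdot,x)$ goes from $-b_{2}$ to $b_{1}$, so that $\int_{Q}\eta[v_{n}]\,\partial_{t}v_{n}=\mathcal{I}$. By Lemma \ref{lem:energy},
\[
\kappa\int_{Q}|\partial_{t}v_{n}|^{2}\le\mathcal{I}+L(b_{1}+b_{2})\,\|\rho_{n}-\eta[v_{n}]\|_{\infty}.
\]
The last term tends to $0$ by Proposition \ref{prop:compact}, and weak lower semi-continuity gives $\kappa\int_{Q}|\partial_{t}w_{r}|^{2}\le\mathcal{I}$. If this integral vanished, $w_{r}$ would be stationary in $Q$, hence in $\R^{2}$ by Lemma \ref{lem:limits} (4), contrary to Proposition \ref{prop:overtake}. Thus $\mathcal{I}>0$.

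If $c_{\infty}<0$, then $v_{n}(\cdot,x)$ goes from $b_{1}$ to $-b_{2}$, and the same argument with $w_{\ell}$ gives $-\mathcal{I}>0$.
\end{proof}

\subsection{Explicit bounds and the logistic case}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By \eqref{eq:slope}, for every $y$,
\[
0<\underline{E}(f_{1})\le\theta_{1}(y)^{2}\le\overline{E}(f_{1}),\qquad0<\underline{E}(f_{2})\le d\,\theta_{2}(y)^{2}\le\overline{E}(f_{2}).
\]
Since $A_{d}^{2}/d=d\theta_{2}^{2}/\theta_{1}^{2}$, the non-empty closed interval $\mathcal{R}^{0}$ is contained in $[\underline{r},\overline{r}]$, and
\[
0<\frac{\underline{E}(f_{2})}{\overline{E}(f_{1})}\le\underline{r}\le\overline{r}\le\frac{\overline{E}(f_{2})}{\underline{E}(f_{1})}.
\]
If $f_{i}(u,x)=\mu_{i}(x)(1-u)$, then $\underline{E}(f_{i})=\frac{1}{3}\min\mu_{i}$ and $\overline{E}(f_{i})=\frac{1}{3}\max\mu_{i}$, which proves (3b). In that case
\[
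\mathcal{I}=\tfrac{1}{6}\left(\alpha^{2}\|\mu_{1}\|_{L^{1}(C)}-d\,\|\mu_{2}\|_{L^{1}(C)}\right),
\]
and (3a) follows from Proposition \ref{prop:integral}.
\end{proof}

\end{document}
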